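# Compact quantum groups without square roots of the Haar state: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify up to isomorphism the compact quantum groups whose Haar state has no non-trivial convolution square root. They are the duals of discrete groups, one family of generalised dihedral type, and two exceptional finite quantum groups of dimensions 32 and 64 multiplied by elementary abelian 2-groups. This completes the quantum version of a theorem of Diaconis and Shahshahani and solves a problem of Franz, Skalski and Tomatsu. We also show that on every other finite quantum group the Haar state has a square root at distance more than 1/18 from it.

## 1. Introduction

### 1.1 Known results

A compact quantum group with Haar state $h$ belongs to the *DS-family* if $h$ is the only state $\varphi$ with $\varphi\star\varphi=h$. Diaconis and Shahshahani [DS] proved that a separable compact group has this property exactly when it is abelian or is the product of the quaternion group $Q_8$ with copies of $\mathbb Z_2$.

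We describe a compact quantum group by its *CQG algebra* $A$, the dense Hopf $*$-algebra spanned by the coefficients of its finite-dimensional unitary corepresentations [DK, NT]. Isomorphisms are those of Hopf $*$-algebras. For $u=(u_{ij})$ write $\bar u=(u_{ij}^*)$, and put $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. The best previous result in the quantum case is the following local criterion.

**Theorem 0** (Franz–Skalski–Tomatsu [FST, Theorem 4.1, Proposition 4.2, Corollary 5.2]). *The following are equivalent.*

- (a) *$A$ is in the DS-family.*
- (b) *All irreducible corepresentations have dimension at most 2, and the coefficients of each two-dimensional one generate a Hopf $*$-algebra isomorphic to $C(Q_8)$.*
- (c) *All irreducible corepresentations have dimension at most 2, and each two-dimensional one is equivalent to a unitary $u$ with*
$$\bar u=JuJ^{-1}.\tag{1}$$

Every two-dimensional irreducible unitary representation of $Q_8$ takes values in $SU(2)$. Hence (b) implies (1) for *every* two-dimensional irreducible unitary corepresentation.

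Let $\Gamma(A)$ be the group of group-like elements of $A$. Let $E(A)$ be the set of its orbits, under tensor product, on the classes of irreducible corepresentations. For $A$ in the DS-family, [FST] proves that $h$ is a trace and that $E(A)$ is an elementary abelian 2-group. It also constructs one family of members that are neither commutative nor cocommutative, all with $|E(A)|=2$. Problem 6.6 of [FST] asks whether $|E(A)|>2$ is possible, and a finite example is shown there to require dimension at least 24.

Krajczok and Sołtan [KS] later extended the traciality statement to all compact quantum groups with irreducible corepresentations of bounded dimension. To my knowledge, both Problem 6.6 and the classification of the DS-family have remained open.

### 1.2 New results

For an abelian group $\Gamma$, regard $\mathbb C\Gamma$ as an algebra of functions on the dual group $\widehat\Gamma$, written additively. Thus $(\Delta p)(x,y)=p(x+y)$ and $\varepsilon(p)=p(0)$. If $a\in\Gamma$ and $a^2=1$, define $a_x\in\mathbb F_2$ by $a(x)=(-1)^{a_x}$. For a *Klein subgroup* $V=\langle a,b\rangle\cong\mathbb Z_2^2$, define a self-adjoint unitary $\omega_{a,b}\in\mathbb CV\otimes\mathbb CV$ by
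$$\omega_{a,b}(x,y)=(-1)^{a_xa_y+a_xb_y+b_xb_y}.$$

**The algebras $D(\Gamma,V)$.** Let $\Gamma$ be abelian, with a Klein subgroup $V=\langle a,b\rangle$. Then $D(\Gamma,V)$ is the group $*$-algebra of $\Gamma\rtimes\langle t\rangle$, where $t^2=1$ and $t\gamma t=\gamma^{-1}$, with coproduct
$$\Delta\gamma=\gamma\otimes\gamma\quad(\gamma\in\Gamma),\qquad \Delta t=\omega_{a,b}(t\otimes t).$$

**The algebras $K_{64}$ and $K_{32}$.** Let $P$ be the group generated by central elements $z_1,z_2,z_3$ and elements $t_1,t_2,t_3$, subject to
$$z_i^2=t_i^2=1,\qquad t_it_j=z_kt_jt_i\quad(\{i,j,k\}=\{1,2,3\}).\tag{2}$$
Then $K_{64}$ is the group $*$-algebra $\mathbb CP$, with $\Delta z_i=z_i\otimes z_i$ and
$$\Delta t_1=\omega_{z_2,z_3}(t_1\otimes t_1),\quad \Delta t_2=\omega_{z_1,z_3}(t_2\otimes t_2),\quad \Delta t_3=\omega_{z_1,z_2}(t_3\otimes t_3).\tag{3}$$
The algebra $K_{32}$ is the subalgebra generated by $z_1,z_2,z_3,t_1,t_2$.

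**Theorem A.** *A compact quantum group is in the DS-family if and only if its CQG algebra is isomorphic to one of the following.*

| $A$ | Parameter | Order of $E(A)$ |
|---|---|---|
| $\mathbb C\Gamma$ | any discrete group $\Gamma$ | 1 |
| $D(\Gamma,V)$ | an abelian group $\Gamma$ with a Klein subgroup $V$ | 2 |
| $K_{32}\otimes\mathbb C\Lambda$ | an elementary abelian 2-group $\Lambda$ | 4 |
| $K_{64}\otimes\mathbb C\Lambda$ | an elementary abelian 2-group $\Lambda$ | 8 |

*Two of these algebras are isomorphic exactly when they lie in the same row and their parameters $\Gamma$, $(\Gamma,V)$ or $\Lambda$ are isomorphic.*

No finiteness or countability is assumed, and $\Lambda$ may be trivial. The examples of [FST, Example 6.2] are the algebras $D(\Gamma_0\times V,V)$.

**Corollary B.**

1. *Problem 6.6 of [FST] has a positive answer. The possible orders of $E(A)$ are exactly $1,2,4,8$. The unique smallest example with $|E(A)|>2$ is $K_{32}$.*
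2. *There is a unique smallest member of the DS-family that is neither commutative nor cocommutative. It has dimension 16.*
3. *Every non-cocommutative member is coamenable. For these members, Theorem A is therefore also a classification at the $C^*$-level.*
4. *If $A$ is in the DS-family, every CQG algebra unitarily monoidally equivalent to $A$ is isomorphic to $A$.*

Outside the DS-family, [FST] produces square roots as small perturbations of $h$, with no uniform lower bound on their size. For finite quantum groups we prove such a bound.

**Theorem C.** *Every finite quantum group not listed in Theorem A has a state $\varphi$ with*
$$\varphi\star\varphi=h,\qquad \varphi\le 2h,\qquad \|\varphi-h\|>\tfrac1{18}.$$

The non-cocommutative algebras in Theorem A are abelian extensions in the sense of Kac [Kac], and equation (7) below is the usual compatibility condition for such extensions. Frobenius–Schur indicators of abelian extensions are studied in [KMM]. I do not claim that the finite-dimensional examples are new as abstract Hopf algebras: dimension 16 is classified in [Kas], and $K_{64}$ should be compared with the twisted doubles of $\mathbb Z_2^3$ in [GMN]. The new assertion is that the list is exactly the DS-family.

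Besides [FST], we use only standard corepresentation theory [NT]. In particular, multiplicities of irreducibles satisfy Frobenius reciprocity:
$$m(w,u\otimes v)=m(v,\bar u\otimes w)=m(u,w\otimes\bar v).$$
We write $C_u$ for the span of the coefficients of $u$.

## 2. Generators for copies of $C(Q_8)$

For a Klein group $V=\langle a,b\rangle$, put
$$\begin{aligned}s_V(x)&=\omega_{a,b}(x,x)=(-1)^{a_x+b_x+a_xb_x},\\ \alpha_V(x,y)&=\omega_{a,b}(x,y)\,\omega_{a,b}(y,x)=(-1)^{a_xb_y+b_xa_y}.\end{aligned}\tag{4}$$
Neither function depends on the basis $(a,b)$. Indeed, $s_V(x)=1$ exactly when $x$ is trivial on $V$, and the exponent of $\alpha_V$ is a determinant over $\mathbb F_2$.

Let $B$ be a $*$-bialgebra containing $V$ as a group of unitary group-like elements. Call $t\in B$ an **$(a,b)$-element** if $t$ is a self-adjoint unitary, commutes with $V$, and satisfies $\Delta t=\omega_{a,b}(t\otimes t)$. Applying $\varepsilon\otimes\varepsilon$ gives $\varepsilon(t)=1$. We say that $t$ has **type $V$** if it is an $(a,b)$-element for some basis of $V$.

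**Lemma 1.**

1. *For every ordered basis $(a,b)$ of the character group of $Q_8$, the algebra $C(Q_8)$ contains an $(a,b)$-element.*
2. *If $t\in B$ has type $V$, then $\mathbb CV+\mathbb CVt$ is a $*$-subbialgebra isomorphic to $C(Q_8)$. Its two-dimensional irreducible corepresentation has coefficient space $\mathbb CVt$, and its antipode satisfies $S(t)=s_Vt$.*
3. *If $t$ has type $V$ and $(a',b')$ is any basis of $V$, then $pt$ is an $(a',b')$-element for some unitary $p\in\mathbb CV$.*

*Proof.* Since $\omega_{a,b}$ is a bicharacter, the rule
$$(x,\lambda)(y,\mu)=(x+y,\ \lambda\mu\,\omega_{a,b}(x,y))$$
makes $Q=\widehat V\times\{\pm1\}$ a group of order 8. The six elements with $x\ne0$ square to $(0,-1)$, so $Q\cong Q_8$. Its character group is $V$.

The function $t_0(x,\lambda)=\lambda$ is an $(a,b)$-element, and $C(Q)=\mathbb CV\oplus\mathbb CVt_0$. The second summand consists of the functions that are odd under the centre, so it is the coefficient space of the two-dimensional irreducible representation. Also $S(t_0)=s_Vt_0$, because $(x,\lambda)^{-1}=(x,s_V(x)\lambda)$. The group $\operatorname{Aut}(Q_8)$ acts transitively on the ordered bases of the character group, which proves part 1.

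For part 2, let $t$ be an $(a,b)$-element. The map $p+qt_0\mapsto p+qt$, for $p,q\in\mathbb CV$, is a $*$-bialgebra morphism $C(Q)\to B$. Its kernel consists of the functions vanishing on some subgroup $H\le Q$. The map is injective on $\mathbb CV$, so $H$ surjects onto $\widehat V$. Proper subgroups of $Q_8$ are cyclic. Hence $H=Q$, and the map is injective.

For part 3, part 1 gives an $(a',b')$-element $t'$ in this copy of $C(Q_8)$. By part 2, $\mathbb CVt'=\mathbb CVt$. Take $p=t't$. ∎

**Lemma 2.** *Let $a,b,c\in B$ be central unitary group-like elements generating $\mathbb Z_2^3$. Suppose that $t$ has type $\langle a,c\rangle$, that $t'$ has type $\langle b,c\rangle$, and that $tt'=ct't$. Then $\theta tt'$ has type $\langle ab,c\rangle$ for some unitary $\theta\in\mathbb C\langle a,b,c\rangle$.*

*Proof.* By Lemma 1(3), we may assume that $t$ is an $(a,c)$-element and $t'$ is a $(b,c)$-element. This changes them by central unitaries, so it preserves the commutation relation. Put
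$$\theta(x)=(-1)^{a_xb_x}\,i^{c_x},$$
reading $c_x$ as $0$ or $1$. Then $\theta^2=c=(tt')^2$. The unitary $\theta tt'$ therefore has square 1 and is self-adjoint. Moreover,
$$\frac{\theta(x+y)}{\theta(x)\theta(y)}=(-1)^{a_xb_y+b_xa_y+c_xc_y},\qquad (\omega_{a,c}\omega_{b,c})(x,y)=(-1)^{a_xa_y+b_xb_y+(a_x+b_x)c_y}.$$
The product of these two functions is $\omega_{ab,c}$. Hence $\theta tt'$ is an $(ab,c)$-element. ∎

## 3. The listed algebras belong to the DS-family

**Lemma 3.** *Let $A$ be a $*$-bialgebra and $\Gamma$ an abelian group of unitary group-like elements. Suppose that*
$$A=\mathbb C\Gamma\oplus\bigoplus_{j\in I}\mathbb C\Gamma t_j,$$
*where $t_j$ has type $V_j\le\Gamma$ and $t_j\gamma=\gamma^{-1}t_j$ for all $\gamma\in\Gamma$. Then $A$ is a CQG algebra in the DS-family, $\Gamma(A)=\Gamma$, and $|E(A)|=1+|I|$.*

*Proof.* By Lemma 1(2), there is a two-dimensional unitary corepresentation $u_j$ that satisfies (1) and has $C_{u_j}=\mathbb CV_jt_j$. The algebra $A$ is the direct sum of the lines $\mathbb C\gamma$, for $\gamma\in\Gamma$, and the four-dimensional spaces $\gamma\mathbb CV_jt_j$, where $\gamma$ runs over representatives of $\Gamma/V_j$.

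These are the coefficient spaces of the unitary corepresentations $\gamma$ and $\gamma u_j$. Their entries form a basis of $A$, so they are a complete list of inequivalent irreducibles. Setting $S(w_{kl})=w_{lk}^*$ for each $w$ in the list defines an antipode. Thus $A$ is a CQG algebra with the stated $\Gamma(A)$ and $E(A)$. Finally,
$$\overline{\gamma u_j}=\bar u_j\gamma^{-1}=\gamma\bar u_j=J(\gamma u_j)J^{-1},$$
so Theorem 0(c) applies. ∎

We now check the definitions in Section 1.2. In each case $\omega$ is a central self-adjoint unitary in the tensor square. The proposed coproducts of the generators are therefore unitaries satisfying the defining group relations, and $\Delta$ extends to a $*$-homomorphism. Coassociativity on the generators follows from the bicharacter identity
$$\omega(x,y)\omega(x+y,z)=\omega(y,z)\omega(x,y+z).$$
The trivial character of the group is a counit, since $\omega(x,0)=\omega(0,x)=1$. Lemma 3 now applies directly to $D(\Gamma,V)$.

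For $K_{64}$, put $Z=\langle z_1,z_2,z_3\rangle$. Every element of $P$ has the form $zt_1^{n_1}t_2^{n_2}t_3^{n_3}$ with $z\in Z$ and $n\in\mathbb F_2^3$, so $|P|\le64$. Equality holds because the standard generators of the group $\mathbb F_2^3\times\mathbb F_2^3$ with product
$$(z,n)(z',n')=\bigl(z+z'+(n_3n_2',\,n_3n_1',\,n_2n_1'),\ n+n'\bigr)$$
satisfy (2). Hence $Z\cong\mathbb Z_2^3$ and
$$K_{64}=\bigoplus_{n\in\mathbb F_2^3}\mathbb CZ\,t_1^{n_1}t_2^{n_2}t_3^{n_3}.$$
Each summand with $n\neq0$ has a generator of the kind required in Lemma 3. To see this, let $\{i,j,k\}=\{1,2,3\}$.

- The element $t_i$ has type $\langle z_j,z_k\rangle$ by definition.
- Lemma 2 with $c=z_k$ gives $t_{ij}\in\mathbb CZ\,t_it_j$ of type $\langle z_iz_j,z_k\rangle$.
- The types of $t_{12}$ and $t_3$ are $\langle z_3,z_1z_2\rangle$ and $\langle z_1,z_1z_2\rangle$, and (2) gives $t_{12}t_3=z_1z_2\,t_3t_{12}$. Lemma 2 with $c=z_1z_2$ gives an element of $\mathbb CZ\,t_1t_2t_3$ of type $\langle z_1z_3,z_1z_2\rangle$.

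The group $\Gamma=Z\times\Lambda$ is central in $K_{64}\otimes\mathbb C\Lambda$ and has exponent 2. Lemma 3 therefore applies to this algebra with $|I|=7$. Keeping only the summands with $n_3=0$, it applies to $K_{32}\otimes\mathbb C\Lambda$ with $|I|=3$.

## 4. The list is complete

Let $A$ be in the DS-family, and put $\Gamma=\Gamma(A)$ and $E=E(A)$. If every irreducible corepresentation is one-dimensional, then $A=\mathbb C\Gamma$. Assume from now on that this is not the case.

### Step 1. The group $\Gamma$ is abelian

Let $u$ be a two-dimensional irreducible unitary corepresentation and let $\gamma\in\Gamma$. Both $u$ and $\gamma u$ satisfy (1), so
$$J(\gamma u)J^{-1}=\overline{\gamma u}=\bar u\gamma^{-1}=J(u\gamma^{-1})J^{-1}.$$
Thus
$$\gamma r=r\gamma^{-1}\qquad(r\in C_u,\ \gamma\in\Gamma).\tag{5}$$
This sharpens [FST, Proposition 6.1] from an equivalence of corepresentations to an equality.

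For $\gamma,\delta\in\Gamma$, applying (5) once gives $\gamma\delta u=u\delta^{-1}\gamma^{-1}$. Applying it twice gives $\gamma\delta u=u\gamma^{-1}\delta^{-1}$. Since $u$ is invertible, $\Gamma$ is abelian.

### Step 2. The grading by $E$

We recall the group structure on $E$ from [FST, Theorem 6.5], with a short proof. By (5), left and right $\Gamma$-orbits coincide. By Theorem 0(b), both $u\otimes\bar u$ and $u\otimes u$ are sums of group-like elements for every irreducible $u$.

Let $u,v$ be irreducible, and let $w,w'$ be irreducible constituents of $u\otimes v$. Then $v\subset\bar u\otimes w$, so $w'\subset u\otimes\bar u\otimes w$. Hence $w$ and $w'$ lie in one orbit. This orbit depends only on the orbits of $u$ and $v$. We obtain an associative product on $E$, with the orbit $\Gamma$ as identity, in which every square is the identity. So $E$ is an $\mathbb F_2$-vector space, which we write additively.

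Let $A_e$ be the sum of the spaces $C_u$ with $u\in e$. Then
$$A=\bigoplus_{e\in E}A_e,\qquad A_eA_f\subset A_{e+f},\qquad A_0=\mathbb C\Gamma.$$
For each $e\ne0$ choose $u_e\in e$. By Theorem 0(b) and Lemma 1, there are a Klein subgroup $V_e\le\Gamma$ and an element $t_e$ of type $V_e$ with $C_{u_e}=\mathbb CV_et_e$. Write $\Delta t_e=\omega_e(t_e\otimes t_e)$, and put $t_0=1$. Then
$$A_e=\mathbb C\Gamma t_e.\tag{6}$$
Since $t_e$ is invertible, $A_e$ is free of rank one over $\mathbb C\Gamma$. Every unitary $r\in A_e$ is also a generator, because $rt_e$ is a unitary in $A_0$.

If $|E|=2$, then (5), (6) and the formula for $\Delta t_e$ give $A\cong D(\Gamma,V_e)$. By Lemma 1(3), this holds for any choice of basis of $V_e$. In particular, the isomorphism class of $D(\Gamma,V)$ does not depend on that choice.

### Step 3. The interaction of two orbits

Assume from now on that $|E|>2$, and let $e,f$ be distinct non-zero elements of $E$. By (5), conjugation by $t_e$ and conjugation by $t_f$ both invert $\Gamma$, so $t_et_f$ commutes with $\Gamma$. But $t_et_f\in A_{e+f}$ and $e+f\ne0$, so conjugation by $t_et_f$ also inverts $\Gamma$. Therefore **$\Gamma$ has exponent 2**, and (5) shows that **$\Gamma$ is central in $A$**.

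**Lemma 4.** *For distinct non-zero $e,f\in E$, the group $V_e\cap V_f$ has order 2. Its generator $c$ satisfies $t_et_f=c\,t_ft_e$.*

*Proof.* Write $t_et_f=\sigma t_{e+f}$. Here $\sigma\in\mathbb C\Gamma$ is unitary and $\sigma(0)=\varepsilon(\sigma)=1$. Applying $\Delta$ and cancelling $t_{e+f}\otimes t_{e+f}$ gives
$$\sigma(x)\sigma(y)\,\omega_e(x,y)\,\omega_f(x,y)=\sigma(x+y)\,\omega_{e+f}(x,y)\qquad(x,y\in\widehat\Gamma).\tag{7}$$
Dividing by the same equation with $x$ and $y$ exchanged, we obtain
$$\alpha_{V_e}\alpha_{V_f}=\alpha_{V_{e+f}}.$$

For $V=\langle a,b\rangle$ and fixed $y$, formula (4) identifies the function $\alpha_V(\cdot,y)$ with the element $a^{b_y}b^{a_y}\in V$. This gives a bijection from the restrictions $y|_V$ onto $V$. Characters of subgroups extend to $\Gamma$, so
$$V_{e+f}=\{\alpha_{V_e}(\cdot,y)\,\alpha_{V_f}(\cdot,y):y\in\widehat\Gamma\}.\tag{8}$$

If $V_e=V_f$, the right side of (8) has one element. If $V_e\cap V_f=\{1\}$, the restrictions of $y$ to $V_e$ and $V_f$ can be chosen independently, and the right side has 16 elements. Both contradict $|V_{e+f}|=4$.

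Hence $V_e=\langle a,c\rangle$ and $V_f=\langle b,c\rangle$ with $a,b,c$ independent. The elements in (8) are then $(ab)^{c_y}c^{a_y+b_y}$, so $V_{e+f}=\langle ab,c\rangle$.

Now put $y=x$ in (7). Since $x+x=0$, we get $\sigma^2=s_{V_e}s_{V_f}s_{V_{e+f}}$. By (4), the exponent of $-1$ in this product is
$$(a_x+c_x+a_xc_x)+(b_x+c_x+b_xc_x)+\bigl(a_x+b_x+c_x+(a_x+b_x)c_x\bigr)=c_x.$$
Thus $(t_et_f)^2=\sigma^2=c$, which is the required relation. ∎

### Step 4. The bound $|E|\le8$

Fix $e\ne0$. By Lemma 4, for every $f\in E$ there is $c_e(f)\in V_e$ with
$$t_et_ft_e=c_e(f)\,t_f,$$
and $c_e(f)=1$ exactly when $f\in\{0,e\}$. Since $t_{f+f'}$ is a central unitary multiple of $t_ft_{f'}$, the map $c_e:E\to V_e$ is a homomorphism. It induces an embedding
$$E/\{0,e\}\hookrightarrow V_e\cong\mathbb Z_2^2.\tag{9}$$
Hence $|E|$ is 4 or 8.

### Step 5. Identification of $A$

Choose a basis $(e_i)$ of $E$, and write $t_i=t_{e_i}$ and $V_i=V_{e_i}$.

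If $|E|=4$, Lemma 4 gives independent elements $z_1,z_2,z_3\in\Gamma$ with
$$V_1=\langle z_2,z_3\rangle,\qquad V_2=\langle z_1,z_3\rangle,\qquad t_1t_2=z_3t_2t_1.$$

If $|E|=8$, let $z_k$ be the generator of $V_i\cap V_j$, where $\{i,j,k\}=\{1,2,3\}$. Lemma 4 gives the relations (2). The embedding (9) is now onto, so
$$V_i=\langle c_{e_i}(e_j),c_{e_i}(e_k)\rangle=\langle z_j,z_k\rangle.$$
The elements $z_1,z_2,z_3$ are independent because $V_1V_2$ has order 8.

In both cases, Lemma 1(3) lets us multiply the $t_i$ by central unitaries so that they remain self-adjoint unitaries and have the coproducts in (3). This does not affect the commutation relations.

Choose a complement $\Lambda$ to $\langle z_1,z_2,z_3\rangle$ in the $\mathbb F_2$-vector space $\Gamma$. We obtain a $*$-bialgebra morphism
$$K_{32}\otimes\mathbb C\Lambda\to A\qquad\text{or}\qquad K_{64}\otimes\mathbb C\Lambda\to A,$$
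respectively. By (6), the ordered product $\prod_i t_i^{n_i}$ freely generates $A_{\sum n_ie_i}$ over $\mathbb C\Gamma$. The morphism therefore maps a basis to a basis and is an isomorphism.

### Step 6. Uniqueness of the parameters

The fusion rules of $A$ determine $\Gamma$ and $|E|$, and hence the row of the table. In the last two rows, $\Gamma\cong\mathbb Z_2^3\times\Lambda$ determines $\Lambda$ up to isomorphism.

In the second row, every two-dimensional irreducible $u$ satisfies $u\otimes\bar u\cong\bigoplus_{v\in V}v$. So the fusion rules determine the pair $(\Gamma,V)$.

Conversely, isomorphic parameters give isomorphic algebras; for the second row this uses the end of Step 2. Theorem A is proved. ∎

## 5. Proof of Corollary B

**Part 1** is read off from the table.

**Part 2.** The algebra $D(\Gamma,V)$ has dimension $2|\Gamma|$, and it is commutative exactly when $\Gamma$ has exponent 2. The smallest abelian group that contains a Klein subgroup and does not have exponent 2 is $\mathbb Z_4\times\mathbb Z_2$. Its Klein subgroup is unique. The algebras in the last two rows have dimension at least 32.

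**Part 3.** In the last three rows, $A$ is the group $*$-algebra of a virtually abelian group. Each non-identity element of that group is either a non-trivial group-like element or lies in some $A_e$ with $e\ne0$. So $h$ is the canonical trace of the group algebra. The group is amenable, so the universal and reduced $C^*$-norms on $A$ coincide.

**Part 4.** Let $A'$ be unitarily monoidally equivalent to $A$. One-dimensional corepresentations are the invertible objects, so they correspond under the equivalence.

Let $u$ be a two-dimensional irreducible unitary corepresentation of $A$. It is an $SU(2)$-valued representation of $Q_8$. Hence $\xi=\delta_1\otimes\delta_2-\delta_2\otimes\delta_1$, where $(\delta_i)$ is the standard basis, is a morphism $1\to u\otimes u$. It satisfies
$$\xi^*\xi=2,\qquad(\xi^*\otimes1)(1\otimes\xi)=-1.$$
Let $u'$ be the corresponding corepresentation of $A'$, of dimension $n$. It has an invariant vector $\sum F_{ij}\delta_i\otimes\delta_j$ with
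$$\operatorname{Tr}(F^*F)=2,\qquad \bar FF=-1.$$
Taking determinants shows that $n$ is even and $|\det F|=1$. The arithmetic–geometric mean inequality for the eigenvalues of $F^*F$ then forces $n=2$ and $F$ unitary. Thus $F^T=-F$, and $F$ is a scalar multiple of $J$.

Invariance of the vector reads $u'F(u')^T=F$, which gives $\overline{u'}=F^*u'F=Ju'J^{-1}$. By Theorem 0, $A'$ is in the DS-family. It has the same fusion rules as $A$, so Step 6 gives $A'\cong A$. ∎

## 6. Proof of Theorem C

Let $A=\bigoplus_iM_{d_i}(\mathbb C)$ be a finite quantum group outside the DS-family, and put $N=\dim A=\sum_i d_i^2$. Its Haar state is the trace $h=N^{-1}\sum_id_i\operatorname{Tr}_i$ [W, Appendix]. For an irreducible unitary corepresentation $u$ of dimension $n_u$, we have $h(u_{ij}^*u_{kl})=\delta_{ik}\delta_{jl}/n_u$. Coefficients of inequivalent irreducibles are orthogonal.

The map $x\mapsto h_x=h(x\,\cdot)$ identifies the self-adjoint part of $A$ with the real convolution algebra $R$ of hermitian functionals, and $\|h_x\|=h(|x|)$. It suffices to find a self-adjoint $x$ with
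$$\|x\|\le1,\qquad h_x\star h_x=0,\qquad h(|x|)>\tfrac1{18}.\tag{10}$$
Indeed, evaluating $h_x\star h_x$ at 1 gives $h(x)=0$. Then $h\star h_x=h_x\star h=0$, and $\varphi=h+h_x$ has all the required properties.

As shown in the proof of [FST, Theorem 4.1], $R$ is a direct sum of simple real algebras $R_u$, one for each conjugate pair $\{u,\bar u\}$. The densities of the elements of $R_u$ are the self-adjoint elements of $C_u+C_{\bar u}$. Moreover,
$$R_u\cong M_{n_u}(\mathbb C)\ \text{ if }u\not\cong\bar u,\qquad R_u\cong M_{n_u}(\mathbb R)\text{ or }M_{n_u/2}(\mathbb H)\ \text{ if }u\cong\bar u.$$
By the same theorem, some summand has matrix size at least 2.

**Case 1: every irreducible has dimension at most 4.** Choose such a summand $R_u$, and put $n=n_u$.

If $u\not\cong\bar u$, take $x=(u_{12}+u_{12}^*)/2$. The matrices $(h_x(u_{ij}))$ and $(h_x(u_{ij}^*))$ are multiples of the matrix unit in position $(1,2)$, and $h_x$ vanishes on all other coefficient spaces. Hence $h_x\star h_x=0$. Also $\|x\|\le1$ and
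$$h(|x|)\ge h(x^2)=\tfrac1{2n}\ge\tfrac18.$$

If $u\cong\bar u$, choose a square-zero element $h_x\in R_u$ with $\|x\|=1$. Write $x=\sum c_{ij}u_{ij}$ and $c=(c_{ij})$. Since $u$ is unitary,
$$1=\|x\|\le\operatorname{Tr}|c|\le\sqrt n\,\bigl(\operatorname{Tr}c^*c\bigr)^{1/2}=n\,h(x^2)^{1/2}.$$
So $h(|x|)\ge h(x^2)\ge1/16$. In both situations (10) holds.

**Case 2: some irreducible $v$ has dimension at least 5.** Let $T$ be the set of irreducibles of dimension at most 2, and put $N_T=\sum_{w\in T}n_w^2$.

If $w\in T$ and $w'\subset v\otimes w$ is irreducible, then $v\subset w'\otimes\bar w$. Hence $n_{w'}\ge5/2$ and $w'\notin T$. Frobenius reciprocity now gives
$$n_vN_T=\sum_{w\in T}\sum_{w'\notin T}n_wn_{w'}\,m(w',v\otimes w)\le\sum_{w'\notin T}n_{w'}\dim(\bar v\otimes w')=n_v(N-N_T).$$
Thus the summands $R_u$ with $u\notin T$ have total real dimension at least $N/2$.

Each of these summands is a matrix algebra of size $k\ge2$ over $\mathbb R$, $\mathbb C$ or $\mathbb H$. Its upper right $\lfloor k/2\rfloor\times\lceil k/2\rceil$ corner has zero multiplication and occupies at least $2/9$ of its dimension. Summing these corners, we obtain a real space $W$ of self-adjoint elements with
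$$\dim W\ge N/9,\qquad h_x\star h_x=0\quad(x\in W).$$

We finish with an extreme point argument of the kind familiar from discrepancy theory. Let $x$ be an extreme point of the compact convex set $\{y\in W:\|y\|\le1\}$. Let $r$ be the spectral projection of $x$ for the open interval $(-1,1)$, and let $r_i$ be its rank in $M_{d_i}(\mathbb C)$.

Since $A$ is finite-dimensional, $\|rxr\|<1$. A non-zero $y\in W\cap rAr$ would therefore give $\|x\pm\eta y\|\le1$ for small $\eta>0$, contradicting extremality. Hence $W\cap rAr=0$, and counting real dimensions of self-adjoint parts gives $\sum_ir_i^2\le8N/9$. By Cauchy–Schwarz,
$$h(r)=\frac1N\sum_id_ir_i\le\sqrt{8/9}.$$
Finally $|x|\ge1-r$, so
$$h(|x|)\ge1-\sqrt{8/9}>\tfrac1{18}.$$
This proves (10) and Theorem C. ∎

## References

[DS] P. Diaconis and M. Shahshahani, *On square roots of the uniform distribution on compact groups*, Proc. Amer. Math. Soc. 98 (1986), 341–348.

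[DK] M. S. Dijkhuizen and T. H. Koornwinder, *CQG algebras: a direct algebraic approach to compact quantum groups*, Lett. Math. Phys. 32 (1994), 315–330.

[FST] U. Franz, A. Skalski and R. Tomatsu, *On square roots of the Haar state on compact quantum groups*, J. Pure Appl. Algebra 216 (2012); arXiv:1012.2004. Numbering follows the arXiv version.

[GMN] C. Goff, G. Mason and S.-H. Ng, *On the gauge equivalence of twisted quantum doubles of elementary abelian and extra-special 2-groups*, arXiv:math/0603191.

[Kac] G. I. Kac, *Extensions of groups to ring groups*, Math. USSR Sbornik 5 (1968), 451–474.

[Kas] Y. Kashina, *Classification of semisimple Hopf algebras of dimension 16*, J. Algebra 232 (2000), 617–663.

[KMM] Y. Kashina, G. Mason and S. Montgomery, *Computing the Frobenius–Schur indicator for abelian extensions of Hopf algebras*, arXiv:math/0108131.

[KS] J. Krajczok and P. M. Sołtan, *Compact quantum groups with representations of bounded degree*, arXiv:1710.04863.

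[NT] S. Neshveyev and L. Tuset, *Compact Quantum Groups and Their Representation Categories*, Cours Spécialisés 20, Société Mathématique de France, 2013.

[W] S. L. Woronowicz, *Compact matrix pseudogroups*, Comm. Math. Phys. 111 (1987), 613–665.
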